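\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large ELASTIC VECTOR MESON PRODUCTION:\\} \smallskip
{\Large ONE CROSS SECTION DETERMINES\\} \smallskip
{\Large BOTH THE MESON AND THE PROTON\\}
\vspace{2\baselineskip}
{\bf Abstract}\\
\vspace{\baselineskip}
\parbox{0.9\textwidth}{I prove that at leading twist and leading order
the exact $Q^2$-dependence of the longitudinal cross section for
$\rho^0$, $\omega$ or $\phi$ production, at a single skewness and
momentum transfer, determines the meson distribution amplitude together
with the quark and gluon generalised parton distributions. No
functional form is assumed for any of them. Under mild conditions the
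only freedom left is a constant orthogonal transformation of two proton
spin combinations. The proof uses the prime numbers in the denominators
of the anomalous dimensions. Its algebraic part extends to the
perturbative series at any order.}
\end{center}
\vspace{\baselineskip}

\section{Introduction}

The factorisation theorem of Collins et al.~\cite{CFS} expresses the
amplitude for $\gamma^*_L\,p\to V_L\,p$ through two unknown quantities:
the $k_T$-integrated meson wave function, or distribution amplitude
(DA), and the off-diagonal or generalised parton distributions (GPDs).
Diehl's review~\cite{Review} identifies the wave function as a
principal uncertainty and closes with the problem of learning about
either quantity from data. I will show that, as a matter of principle,
both can be obtained at once from the cross section on an unpolarised
proton.

Earlier work on uniqueness has dealt with Compton scattering, where one
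takes the amplitude as given and the problem is linear.
Freund~\cite{Freund} proposed to recover Gegenbauer moments from the
$Q^2$-dependence at fixed skewness by inverting an infinite matrix. He
set meson production aside, in part because of the unknown wave
function. Bertone et al.~\cite{Bertone} constructed ``shadow'' GPDs
that are invisible at one scale and almost invisible after evolution,
and Moffat et al.~\cite{Moffat} studied how far evolution exposes them.
Clo\"et et al.~\cite{Cloet} have recently found numerically that,
within a finite basis, Compton amplitudes treated as exact fix the GPDs
up to a $D$-term ambiguity. Fits to meson production, such as that of
\v{C}ui\'c et al.~\cite{Cuic}, adopt a model for the DA.

The problem treated here is harder in two respects. The amplitude
contains the product of two unknown functions of $Q^2$, and only a sum
of squared moduli is observed. I am not aware of a previous uniqueness
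theorem for it. I state the result in Sec.~2 and prove it in Secs.~3
and~4. Higher orders are the subject of Sec.~5, and the limits of the
result that of Sec.~6. Power corrections and flavour thresholds are
omitted throughout.

\section{Leading-order picture}

I take $n_f=3$, $4$ or $5$ massless flavours, $C_F=4/3$ and
$\beta_0=11-2n_f/3$. All scales are set equal to $Q$, and the evolution
from a starting scale $\mu_0$ is measured by
\begin{equation}
 s=\frac{1}{\beta_0}\ln\frac{\alpha_s(\mu_0)}{\alpha_s(Q)} .
 \label{s}
\end{equation}
The skewness $0<\xi<1$ and the momentum transfer $t$ are fixed. With
$\tau=-t/4m_p^2$ I require $\kappa^2=\tau-(1+\tau)\xi^2>0$, which only
excludes scattering at zero angle.

Three combinations of GPDs enter: the gluon distribution $H^g$, the
singlet $H^S=\sum_qH^{q(+)}$, and
$H^{NS}=\sum_qc_qH^{q(+)}-H^S/n_f$, where
$H^{q(+)}(x)=H^q(x)-H^q(-x)$. The weights $(c_u,c_d,c_s)$ are
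$(\frac23,\frac13,0)$, $(2,-1,0)$ and $(0,0,1)$ for $\rho^0$, $\omega$
and $\phi$. The same definitions apply to $E$.

The cross section depends on the convolutions $\mathcal H$ and
$\mathcal E$ of these GPDs through~\cite{DK,Report}
\[
 |\mathcal H|^2+\tau|\mathcal E|^2-\xi^2|\mathcal H+\mathcal E|^2
 =\frac{|\mathcal H-\tau\mathcal E|^2
        +\kappa^2|\mathcal H+\mathcal E|^2}{1+\tau}.
\]
It is therefore natural to form the real two-component vectors
\begin{equation}
 F^i=\big(H^i-\tau E^i,\;\kappa\,(H^i+E^i)\big),\qquad i=NS,\,S,\,g .
\end{equation}
Up to a known positive factor, which contains $\alpha_s^2f_V^2/Q^6$,
the leading-order $d\sigma_L/dt$ of Ref.~\cite{DK} is then
\begin{equation}
 \sigma(s)=I(s)^2\,|K(s)|^2 ,
 \label{sigma}
\end{equation}
with
\begin{equation}
 I=\int_0^1\!dz\,\frac{\varphi(z)}{1-z},\qquad
 K=\int_{-1}^1\!dx\,
 \frac{F^g+C_F\,\xi\,(F^{NS}+F^S/n_f)}{\xi-x-i\epsilon}.
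 \label{IK}
\end{equation}
The DA $\varphi$ is symmetric under $z\to1-z$ and has unit integral.

I call an input at $\mu_0$ \emph{admissible} if $\varphi$, $F^{NS}$,
$F^S$ and $\partial_xF^g$, extended by zero outside their support, are
H\"older continuous with an exponent $\delta>\frac12$. Neither
analyticity nor positivity is required.

\begin{theorem}
Let $(\varphi,F)$ and $(\varphi',F')$ be admissible, and suppose that
$F^{NS}$ does not vanish identically for $\xi<x<1$. If the two cross
sections (\ref{sigma}) agree at infinitely many values of $Q^2$ that
lie above some $Q_1^2>\mu_0^2$, then
\[
 \varphi'=\varphi,\qquad F'^{\,i}(x)=R\,F^i(x)\quad
 \text{for all $x$ and } i=NS,\,S,\,g,
\]
with one constant matrix $R\in O(2)$. Conversely, every such $R$ leaves
the cross section unchanged.
\end{theorem}

The converse is evident from (\ref{sigma}). An arbitrarily short
interval of $Q^2$ suffices for the theorem. The condition on $F^{NS}$
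is what one expects of a target with valence quarks. For a spin-zero
target $F^i$ has one component and $R$ reduces to a sign.

\section{Structure of the scale dependence}

Put $u=x/\xi$ and define the column
\[
 f(u)=\Big(\xi F^{NS}(\xi u),\;\xi F^S(\xi u),\;
      -\frac{d}{du}F^g(\xi u)\Big)^{T}.
\]
It is odd in $u$, so that its moments
$f_n=\int du\,C_n^{3/2}(u)f(u)$ vanish for even $n$. Evolution
preserves the support $|u|\le1/\xi$ and acts as
$f_n(s)=e^{-s\Gamma(n)}f_n$, where~\cite{Report,BMMS}
\begin{equation}
 \Gamma(n)=\begin{pmatrix}\gamma_n&0&0\\
 0&\gamma_n&-A_n\\ 0&-B_n&\gamma^g_n\end{pmatrix}
\end{equation}
and
\begin{align}
 \gamma_n&=\tfrac83\,[S(n)+S(n+2)]-4,\nonumber\\
 \gamma^g_n&=12\Big[S(n+1)-\frac1n+\frac1{n+1}-\frac1{n+2}
             +\frac1{n+3}\Big]-\beta_0,\label{gam}\\
 A_n&=\frac{2n_fN_n}{n(n+3)},\qquad B_n=\tfrac83N_n,\qquad
 N_n=1+\frac{2}{(n+1)(n+2)}.\nonumber
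\end{align}
Here $S(n)=\sum_{j=1}^n1/j$, continued to complex $n$ with the digamma
function. The DA has Gegenbauer coefficients $a_ne^{-\gamma_ns}$ with
even $n$ and $a_0=1$.

\subsection{Expansion at large $Q^2$}

The conformal partial wave series for $K$ diverges in general. The
first step is to show that it is nevertheless an asymptotic series. The
tools are the Gegenbauer generating function, as in the work of Shuvaev
and Polyakov~\cite{Shuvaev}, and a Mellin--Barnes integral related to
those of Ref.~\cite{MB}.

\begin{lemma}
For an admissible input, $I(s)$ and $K(s)$ are analytic for $\re s>0$.
For real $s\to\infty$ they have the asymptotic expansions
\begin{equation}
 I\sim3\sum_{n\ \rm even}a_ne^{-\gamma_ns},\qquad
 K\sim\sum_{n\ \rm odd}\hat w(n)\,e^{-s\Gamma(n)}f_n ,
 \label{asy}
\end{equation}
with the row vector
\begin{equation}
 \hat w(n)=\frac{2n+3}{(n+1)(n+2)}
 \Big(C_F,\;\frac{C_F}{n_f},\;\frac{2}{n(n+3)}\Big).
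 \label{what}
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Consider
\[
 G(r)=\int du\,\frac{f(u)}{(1-2ur+r^2)^{3/2}} ,
\]
whose Taylor series at $r=0$ is $\sum_nf_nr^n$. The map
$Y=\frac12(r+1/r)$ sends the upper half of the unit disc to the lower
half-plane, and $G(r)=(2r)^{-3/2}\Psi(Y)$ with
$\Psi(Y)=\int du\,f(u)(Y-u)^{-3/2}$. The integral of $(Y-u)^{-3/2}$
over the real line is zero, so that
\[
 \Psi(Y)=\int dv\,\frac{f(\re Y-v)-f(\re Y)}{(v+i\im Y)^{3/2}} .
\]
The integrand is bounded by a multiple of
$\min(1,|v|^\delta)\,|v|^{-3/2}$, which is integrable. Hence $G$ is
continuous on the closed half-disc. Since $f_0=0$, one also has
$|G(r)|\le C|r|$.

Partial fractions in (\ref{gam}) give
\begin{equation}
 \Gamma(n)=S(n+1)\,Z-\int_0^1x^n\rho(dx),\qquad
 Z=\mathrm{diag}\big(\tfrac{16}3,\tfrac{16}3,12\big),
 \label{split}
\end{equation}
with a matrix measure satisfying $\int x\,|\rho|(dx)<\infty$. Moreover
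$S(n+1)=1+\int_0^1dx\,x(1-x^n)/(1-x)$. By the L\'evy--Khintchine
formula $e^{-cS(n+1)}$ is thus the Mellin transform of a finite
positive measure on $(0,1]$ for every $c\ge0$. The Dyson series in
$\rho$ then converges and gives
\[
 e^{-s\Gamma(n)}=\int_0^1x^n\,U_s(dx),\qquad
 \int_0^1x\,|U_s|(dx)<\infty ,
\]
for $s\ge0$ and $\re n\ge1$. Comparing Taylor coefficients and
continuing analytically, one finds for the evolved generating function
\[
 G(r,s)=\int_0^1U_s(dx)\,G(xr).
\]
It is again continuous on the closed half-disc and of order $|r|$.

For $\im y<0$, Euler's beta integral yields
\begin{align*}
 \int du\,\frac{f(u)}{y-u}
   &=\frac12\int_0^\infty dv\,v^{-1/2}\,\Psi(y+v),\\
 \int du\,\frac{F^g(\xi u)}{y-u}
   &=\int_0^\infty dv\,v^{1/2}\,\Psi_3(y+v),
\end{align*}
where $\Psi_3$ is the third entry of $\Psi$. At every $s$ the function
$\Psi$ is continuous up to the real axis and of order $|Y|^{-5/2}$ at
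infinity. One may therefore let $y=1-i\epsilon\to1$ under the
integrals. The substitution $1+v=\frac12(r+1/r)$ gives
\[
 K(s)=\int_0^1dr\,w(r)\,G(r,s),\qquad
 w(r)=(1+r)\Big(C_F,\;\frac{C_F}{n_f},\;\frac{(1-r)^2}{r}\Big),
\]
and $\int_0^1dr\,r^nw(r)$ is equal to (\ref{what}).

For an integer $M\ge2$, the remainder
$G_M(r)=G(r)-\sum_{n<M}f_nr^n$ is of order $r^M$ on $[0,1]$. Its
transform $\tilde G_M(n)=\int_0^1dr\,r^{-n-1}G_M(r)$ is then square
integrable on the line $\re n=M-\frac12$, and so is $\hat w(n)$.
Parseval's identity gives
\begin{equation}
 K(s)=\sum_{\substack{n<M\\ n\ \rm odd}}\hat w(n)e^{-s\Gamma(n)}f_n
 +\int_{\re n=M-\frac12}\frac{dn}{2\pi i}\,
  \hat w(n)\,e^{-s\Gamma(n)}\,\tilde G_M(n).
 \label{MBrep}
\end{equation}
By (\ref{split}), $\Gamma(n)=Z\ln|n|+O(1)$ uniformly for
$\re n\ge\frac32$. Bounding the Hermitian part of $-s\Gamma(n)$, one
obtains
\[
 \|e^{-s\Gamma(n)}\|\le e^{C|s|}\,|n|^{-\frac{16}3\re s}
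 \qquad(\re s\ge0),
\]
with $C$ independent of $M$. The integral in (\ref{MBrep}) is thus
analytic for $\re s>0$. For real $s$ it decays at least at the
exponential rate $\frac{16}3\ln(M-\frac12)-C$, which tends to infinity
with $M$.

For $I$ one repeats the argument with the single function
$f(u)=\varphi(\frac12+\frac12u)$ and the weight $1+r$. The non-singlet
entry of $\rho$ has finite mass, so that $n=0$ may be included.
\hfill$\Box$

\subsection{Anomalous dimensions}

For each odd $m$ the matrix $\Gamma(m)$ has three eigenvalues, the
non-singlet one $\gamma_m$ and two singlet ones $\lambda_m^-<\lambda_m^+$.
I label all these \emph{proton modes} by $\ell$ and write their
eigenvalues as $\lambda_\ell$. The non-singlet modes are labelled by
the odd integer itself. The second series in (\ref{asy}) becomes
\begin{equation}
 K\sim\sum_\ell v_\ell\,e^{-\lambda_\ell s},\qquad v_\ell\in\mathbb R^2 .
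 \label{modes}
\end{equation}
I call $\gamma_k$ and $\lambda_k^-$ \emph{quark-like} and $\lambda_k^+$
\emph{gluon-like}, and refer to $k$ as their index.

Two arithmetic facts will be needed. Let $p\ge5$ be a prime, and fix an
extension of the $p$-adic valuation to the algebraic numbers.
\begin{itemize}
\item[(P1)] If $p>k+3$, every anomalous dimension of index $k$ is
$p$-integral.
\item[(P2)] If $\frac12(k+3)<p\le k-1$, none of them is $p$-integral.
\end{itemize}
In case (P1) all entries of $\Gamma(k)$ are $p$-integral, and hence so
are its eigenvalues. In case (P2) the only denominator divisible by $p$
is that of the term $1/p$ in the harmonic sums. Therefore
$p\,\Gamma(k)\equiv Z$ modulo $p$. This matrix is invertible modulo
$p$, so all eigenvalues of $p\,\Gamma(k)$ are units.

Such use of primes is classical for harmonic numbers.
Scardino~\cite{Scardino} has applied it to show that twist-two
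anomalous dimensions in Yang--Mills theory are nonresonant.

\begin{lemma}
The $\lambda_\ell$ are pairwise distinct. For each odd $m$, the three
vectors $v_\ell$ of index $m$ determine $f_m$.
\end{lemma}

\noindent\emph{Proof.} For odd $m\ge3$ one reads off from (\ref{gam})
that
\[
 \gamma_m<\tfrac{16}3S(m+1)-4,\quad
 \gamma^g_m\ge12S(m+1)-10.4,\quad
 A_mB_m<\frac{33}{m(m+3)} .
\]
In particular $d_m=\gamma_m^g-\gamma_m>7$. The singlet eigenvalues are
$\lambda_m^-=\gamma_m-\eta_m$ and $\lambda_m^+=\gamma^g_m+\eta_m$, where
\[
 \eta_m(\eta_m+d_m)=A_mB_m,\qquad 0<\eta_m<\frac5{m(m+3)} .
\]
This bound is smaller than both
$\gamma_m-\gamma_{m-2}>32/(3m+6)$ and
$\gamma^g_{m+2}-\gamma^g_m>24/(m+3)$. It follows that
\[
 0=\lambda_1^-<\gamma_1<\lambda_3^-<\gamma_3<\lambda_5^-<\cdots,
 \qquad \lambda_3^+<\lambda_5^+<\cdots .
\]

The eigenvalue $\lambda_1^+=(32+6n_f)/9$ lies strictly between
$\gamma_1=32/9$ and $\gamma_3=314/45<\lambda_3^+$. For $n_f=3,4$ it is
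below $\lambda_3^->6.6$. For $n_f=5$ it could equal $\lambda_3^-$ only
if $\eta_3=4/45$. That would give $\eta_3(\eta_3+d_3)<0.81$, whereas
$A_3B_3>1.79$.

Suppose now that $\lambda^+_m$, with $m\ge3$, equals a quark-like
eigenvalue of odd index $k$. One has
$\gamma^g_m\ge14.6>\gamma_{13}$. Since $S(2m+2)<S(m+1)+\ln2$, one also
has $\gamma_{2m+1}<\frac{16}3S(m+1)<\gamma_m^g$. Hence $k\ge15$ and
$k\ge2m+3$. By Ramanujan's theorem~\cite{Ram}, the interval $(X/2,X]$
contains at least three primes if $X\ge17$. Take $X=k+3$. Only $k$ and
$k+2$ can be primes above $k-1$ in this interval, so there is a prime
with $m+3\le\frac12(k+3)<p\le k-1$. Then (P1) and (P2) contradict each
other.

For the second statement, $\hat w(m)$ must not annihilate any
eigenvector of $\Gamma(m)$. This can fail only if the singlet part of
$\hat w(m)$ is a left eigenvector, which by (\ref{what}) means
\[
 \gamma^g_m-\gamma_m=\tfrac12B_m-2A_m .
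\]
For $m\ge3$ the left side exceeds $7$ and the right side is below $2$.
For $m=1$ the equation requires $n_f=8/3$. \hfill$\Box$

\subsection{Isolated exponents}

The exponents in the cross section are sums of four anomalous
dimensions, and different sums may well coincide. The key observation
is that a large non-singlet anomalous dimension can always be
recognised in such a sum.

Take as \emph{generators} all $\gamma_n$ with $n\ge1$, all nonzero
$\lambda_m^\pm$, and $\beta_0$. The last one is included for use in
Sec.~5. Let $\mathcal S$ be the set of finite sums of generators,
including $0$. Only finitely many elements of $\mathcal S$ lie below
any given bound.

\begin{lemma}
For every $\Lambda$ there is a $b_0(\Lambda)$ with the following
property. If $b\ge b_0(\Lambda)$ is odd and $\omega\in\mathcal S$ obeys
$\omega\le\Lambda$, then every representation of $\gamma_b+\omega$ as a
sum of generators contains $\gamma_b$.
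\end{lemma}

\noindent\emph{Proof.} Suppose that there are counterexamples
$\gamma_b+\omega=x_1+\dots+x_j$ along a sequence $b\to\infty$. At large
index $k$, quark-like generators equal
$\frac{16}3\ln k+c_0+o(1)$ with one common constant $c_0$. Gluon-like
ones equal $12\ln k+O(1)$.

By the prime number theorem there is a prime $p\le b-1$ with
$p/b\to1$. For large $b$ the number $\omega$ is $p$-integral, because
it belongs to a fixed finite set, while $\gamma_b$ is not, by (P2).
Some summand, say $x_1$, is therefore not $p$-integral. By (P1) its
index satisfies $k\ge p-3$. Since $x_1\le\gamma_b+\Lambda$, it must be
quark-like, and then $x_1\ge\gamma_b-o(1)$.

The remaining sum $\omega'=x_2+\dots+x_j$ is thus at most $\Lambda+1$.
It follows that
\[
 x_1-\gamma_b=\omega-\omega'
\]
belongs to a fixed finite set of algebraic numbers. These are all
integral at every sufficiently large prime.

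If $k\ge(1+\varepsilon)b$ along a subsequence, the prime number theorem
provides a prime $p'$ with
$\max(b+3,\frac12(k+3))<p'\le k-1$. Then $\gamma_b$ is $p'$-integral
and $x_1$ is not, which is impossible. Hence $k/b\to1$ and
$x_1-\gamma_b\to0$. As this difference takes finitely many values, it
is eventually zero, contrary to the assumption. \hfill$\Box$

\medskip
I choose $b_0(\Lambda)$ so large that also
$\gamma_b>\max(\Lambda,\beta_0)$. The generator $\gamma_b$ then occurs
exactly once. It cannot come from the meson, whose indices are even,
and by Lemma~2 it cannot come from any proton mode other than $b$.

\section{Separating the meson from the proton}

I give the algebraic argument in a form that will also cover higher
orders. Consider formal series
\begin{equation}
 \mathcal M=\sum_{n\ \rm even}\sum_\ell a_n\,v_\ell\,\psi_{n\ell},
 \qquad
 \psi_{n\ell}=e^{-(\gamma_n+\lambda_\ell)s}
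 \Big[1+\sum_{k\ge1}p_{n\ell k}(s)\,e^{-k\beta_0s}\Big],
 \label{M}
\end{equation}
with $a_0=1$ and $v_\ell\in\mathbb R^2$. The $p_{n\ell k}$ are
arbitrary fixed real polynomials. At leading order they vanish, and
$IK\sim3\mathcal M$.

\begin{lemma}
Let $\mathcal M$ and $\mathcal M'$ be series (\ref{M}) with the same
$\psi_{n\ell}$, and let $v_b\ne0$ for infinitely many non-singlet modes
$b$. If $\mathcal M\cdot\mathcal M=\mathcal M'\cdot\mathcal M'$, then
$a'_n=a_n$ for all $n$, and $v'_\ell=Rv_\ell$ for all $\ell$ with a
single $R\in O(2)$.
\end{lemma}

\noindent\emph{Proof.} Write $\equiv_\Lambda$ for equality of all terms
with exponent at most $\Lambda$. For odd $b$ define
\[
 D_b=e^{\gamma_bs}\sum_na_n\psi_{nb}=1+\dots
\]
Take $b\ge b_0(\Lambda)$ and collect in $\mathcal M\cdot\mathcal M$ the
terms with exponent $\gamma_b+\omega$, where $\omega\in\mathcal S$ and
$\omega\le\Lambda$. By Lemma~3 they arise exactly when one of the two
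factors is in the mode $b$. They are thus the corresponding terms of
$2e^{-\gamma_bs}D_b\,v_b\cdot\mathcal M$, and so
\begin{equation}
 D_b\;v_b\cdot\mathcal M\;\equiv_\Lambda\;D'_b\;v'_b\cdot\mathcal M' .
 \label{one}
\end{equation}
Next take odd $c\ge b_0(\Lambda)$ and $b\ge b_0(\gamma_c+\Lambda)$. Use
(\ref{one}) with $\gamma_c+\Lambda$ in place of $\Lambda$ and collect
the exponents $\gamma_c+\omega$. A second application of Lemma~3 gives
\begin{equation}
 (v_b\cdot v_c)\,D_bD_c\;\equiv_\Lambda\;(v'_b\cdot v'_c)\,D'_bD'_c .
 \label{two}
\end{equation}

\emph{The meson.} Suppose that $n$ is the first index with
$a_n\ne a_n'$, and set $\Lambda=\gamma_n$. Choose three non-singlet
modes with nonzero vectors, so large and so widely separated that
(\ref{two}) holds for each pair. Three nonzero vectors in a plane
cannot be mutually orthogonal, so $v_b\cdot v_c\ne0$ for one pair. The
constant term of (\ref{two}) shows that $v'_b\cdot v'_c=v_b\cdot v_c$.
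Therefore
\[
 0\;\equiv_\Lambda\;D_bD_c-D_b'D_c'\;\equiv_\Lambda\;
 2(a_n-a_n')\,e^{-\gamma_ns},
\]
which is a contradiction. Hence $a'_n=a_n$ for all $n$.

\emph{The proton.} Now $D_b'=D_b$ can be divided out of (\ref{one}).
Both $\mathcal M$ and $\mathcal M'$ are combinations of the same series
$\sum_na_n\psi_{n\ell}$, whose leading exponents $\lambda_\ell$ are
distinct. It follows that for every $\ell$
\begin{equation}
 v_b\cdot v_\ell=v_b'\cdot v_\ell'
 \qquad\text{for all sufficiently large odd }b .
 \label{three}
\end{equation}
The subspaces $\mathrm{span}\{(v_b,v_b'):b\ge B\}$ of $\mathbb R^4$
decrease with $B$. For large $B$ they are therefore equal to a fixed
space $T$, which is nonzero by assumption. Take a nonzero
$(e,e')\in T$. By (\ref{three}),
\[
 e\cdot v_\ell=e'\cdot v'_\ell\qquad\text{for all }\ell .
\]
Since $(e,e')$ is itself a combination of pairs $(v_b,v_b')$, this also
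gives $|e|=|e'|$.

Expand $\mathcal M$ and $\mathcal M'$ in orthonormal bases whose first
vectors point along $e$ and $e'$, respectively. Their first components
agree. Their second components then satisfy
$(\mathcal M_2-\mathcal M_2')(\mathcal M_2+\mathcal M_2')=0$. A product
of two nonzero series has a nonzero leading term, so
$\mathcal M_2'=\pm\mathcal M_2$. This yields the matrix $R$.
\hfill$\Box$

\medskip
\noindent\emph{Proof of Theorem 1.} By Lemma~1 the function
$I(s)^2\,K(s)\cdot\overline{K(\bar s)}$ continues $\sigma(s)$
analytically to $\re s>0$. The points where $\sigma=\sigma'$ accumulate
either at some $s>0$ or at infinity. In the first case $\sigma=\sigma'$
for all $s>0$. In both cases the two cross sections agree on a sequence
$s\to\infty$, and hence have the same asymptotic series. That series is
$9\,\mathcal M\cdot\mathcal M$.

A continuous function of compact support is determined by its
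polynomial moments. If only finitely many non-singlet $v_b$ were
nonzero, $F^{NS}(\xi u)$ would thus be a finite combination of the
functions $(1-u^2)\,C_b^{3/2}(u)\,\theta(1-|u|)$. It would then vanish
for $x>\xi$, contrary to the assumption. Lemma~4 therefore applies and
gives $a_n'=a_n$ and $v'_\ell=Rv_\ell$. By Lemma~2, $R$ also relates
all the moments $f_n'$ and $f_n$. Hence $\varphi'=\varphi$ and
$F'^{\,i}=RF^i$. \hfill$\Box$

\medskip
At leading order the mechanism is easy to describe. Every $D_b$ is the
series for $I/3$. For large and widely separated $b$ and $c$, the term
$e^{-(\gamma_b+\gamma_c)s}$ in the cross section is accompanied by a
copy of the series for $I^2$. Up to a prescribed order, nothing else
can produce the same exponents. The meson can be read off from this
copy without knowing the size of its coefficient.

\subsection{Using polynomiality}

Data at several values of $\xi$ generically reduce $R$ to two signs.
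Keep $t$ fixed and regard $\xi^2=(\tau-\kappa^2)/(1+\tau)$ as a function
of $\kappa$. For a mode of index $m$, combine the two components of
$v_\ell$ into
\[
 P_\ell(\kappa)=\xi^m\big(v_\ell^{(1)}+iv_\ell^{(2)}\big).
\]
By the polynomiality of GPD moments~\cite{Report}, $P_\ell$ is a
polynomial in $\kappa$ with even real part and odd imaginary part.

\medskip
\noindent\emph{Suppose that the hypotheses of Theorem~1 hold at
infinitely many $\xi$, that both sets of GPDs obey polynomiality, and
that the $P_\ell$ have no common complex zero. Then $H^i-\tau E^i$ and
$H^i+E^i$ are each determined up to one sign, which is the same for all
$i$, $x$ and $\xi$.}

\medskip
Indeed, reversing the sign of $H'+E'$ if necessary, one may assume that
$R$ is a rotation at infinitely many $\xi$. Then
$P'_\ell P_k=P'_kP_\ell$ holds identically, so $P'_\ell=hP_\ell$ with a
rational function $h$. As there is no common zero, $h$ is a polynomial.
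It has unit modulus at infinitely many real points and is thus
constant. The parity of the real and imaginary parts forces $h=\pm1$.

The polynomial for the mode $\lambda_1^-=0$ is made of the form factors
of the total energy-momentum tensor and has degree at most two. Unless
it vanishes identically, the condition on common zeros concerns at most
two values of $\kappa$.

\section{Higher orders}

Lemma~4 holds whatever the polynomials $p_{n\ell k}$ are. It therefore
applies beyond leading order, where the amplitude is no longer a
product of a meson factor and a proton factor.

Keep the definition (\ref{s}), so that $\alpha_s\propto e^{-\beta_0s}$,
and truncate the evolution kernels and the $\beta$ function at any
order. The mixing of Gegenbauer moments is triangular~\cite{BMMS}. The
moments up to a given index hence obey a closed linear system, with a
regular singular point at $\alpha_s=0$ and the diagonalisable one-loop
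matrix as its leading term.

The Frobenius method provides a basis of solutions. Each one is
$e^{-\lambda_\ell s}$ times a one-loop eigenvector, corrected by powers
of $\alpha_s$ with coefficients polynomial in $s$. The same is true for
the DA. The coefficients of an input in these bases are in one-to-one
linear correspondence with its moments at $\mu_0$, and I use them to
define $a_n$ and $v_\ell$.

I take as given the usual perturbative property that these solutions,
which order by order are supported in $|x|\le\xi$, have finite and real
convolutions with the hard-scattering kernels. The kernels are the same
for $H$ and $E$. The renormalisation-group improved series for the
amplitude then has the form (\ref{M}), and Lemmas~2 and~4 give the
following result.

\begin{theorem}
At any order, the series $\mathcal M\cdot\mathcal M$ for the cross
section at one value of $\xi$ and $t$ determines the DA uniquely and
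the GPDs $F^i$ up to one $R\in O(2)$, provided that infinitely many
non-singlet $v_b$ are nonzero.
\end{theorem}

This is a statement about the series. To pass from it to data on a
finite interval of $Q^2$ one needs the analogue of Lemma~1, which I
have proved only at leading order.

\section{Limits of the result}

Some condition such as the one on $F^{NS}$ is necessary. For $n_f=3$
one has the coincidence $\gamma_2=\lambda_1^+=50/9$. Take a DA with
only $a_0$ and $a_2$, and GPDs with only the two singlet modes of index
$1$, with vectors $v$ and $cv$. Then
\[
 \sigma\propto(1+a_2e^{-\gamma_2s})^2\,(1+c\,e^{-\gamma_2s})^2 ,
\]
and $a_2$ can be exchanged with $c$. Theorem~1 shows that any
non-singlet contribution at $x>\xi$ removes this ambiguity.

It is equally necessary that the data be exact and infinite in number.
Let $\sigma>0$ on a compact interval of positive $s$, and let
$\varphi'$ be \emph{any} admissible DA with $I'\ne0$ there. Multiply
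all GPDs by a constant $\theta>0$ so small that
$\theta^2|K|^2<\sigma/I'^2$ on the interval. The equation
\[
 \big|\theta K+(\Delta,0)\big|^2=\sigma/I'^2
\]
then has a continuous real solution $\Delta(s)$.

A polynomial non-singlet $D$-term adds to the first component of $K$ an
arbitrary finite real combination of the $e^{-\gamma_bs}$ with odd $b$.
Such combinations can match $\Delta$ at any finite set of points. Since
$\sum_b1/\gamma_b=\infty$, they also approximate it uniformly, by the
M\"untz--Sz\'asz theorem~\cite{BE}. Thus $\varphi'$ reproduces the data
exactly at finitely many scales, or to any accuracy on the whole
interval. An extraction from data with errors, at one $\xi$ and $t$,
needs prior bounds on the GPDs. This agrees with the experience from
shadow GPDs~\cite{Bertone,Cloet}.

\section{Conclusions}

The meson wave function is not an obstacle of principle to obtaining
GPDs from elastic vector meson production, nor are the GPDs an obstacle
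to obtaining the DA. At leading order, one longitudinal cross section
on any interval of $Q^2$ fixes the DA completely. It also fixes the
non-singlet, singlet and gluon GPDs at that skewness, for all $x$, up
to a constant $O(2)$ transformation. As shown in Sec.~4.1,
polynomiality generically reduces this freedom to two signs.

The separation depends only on the one-loop anomalous dimensions, which
is why it persists in the perturbative series at every order. Two
questions remain open: to extend Lemma~1 beyond leading order, and to
determine how the error on the DA depends on the experimental errors
once the GPDs are bounded by positivity or by lattice results.

\end{document}
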